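# First-order, sample-dependent wetting in randomly layered Ising models of any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study wetting in the Ising model on a half-space of $\mathbb Z^d$ whose couplings between successive layers parallel to the wall are independent random variables. For $d=2$ this is the McCoy-Wu model, where numerical work indicated a first-order transition at a sample-dependent temperature. We prove that the transition is first order and sample dependent in every dimension $d\ge2$, for arbitrarily weak disorder, and at all temperatures below the critical temperature of the weakest lattice. The interfacial free energy has a corner at the wetting field, and the film stays bounded up to that point. The wetting field and the wetting temperature have continuous distributions in the thermodynamic limit. The proofs rest on correlation inequalities and use no low-temperature expansion.

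## I. INTRODUCTION

Quenched disorder usually makes a phase transition smoother. In two dimensions it removes first-order transitions in a large class of models [1]. The transition point is also normally the same for almost all samples. Wetting in a medium that is layered parallel to the wall is an exception on both counts.

In the pure planar Ising model, Abraham [2] showed that the wetting transition is continuous. Forgacs, Švrakić and Privman [3] found that one line of weak bonds in the bulk makes it discontinuous. Forgacs and Nieuwenhuizen [4] discussed first-order wetting induced by layered disorder in a two-dimensional interface model. The work closest to ours is that of Wu [5], who computed the transition in the McCoy-Wu model [6] on lattices of width up to 200. He found first-order scaling and a spread of transition temperatures that did not shrink with the width. He explained both by a competition between the wall and the longest group of weak bonds. His conclusions about the infinite system rest on extrapolation and on this physical picture, and his algorithm needs a planar lattice.

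For $d\ge3$ there is no exact solution. Fröhlich and Pfister [7] developed the general theory of the wetting threshold of the pure model, and Basuev [8] studied layering at low temperature. We know of no result that determines the order of the wetting transition in the layered model for $d\ge3$.

Here we prove that the transition is first order and sample dependent for all $d\ge2$. The result covers every non-degenerate bond distribution bounded away from $0$ and $\infty$, and it does not matter whether the free interface is rough or rigid. The main step is an inequality that turns the competition described in Ref. [5] into an estimate. It shows that distant layers have almost no influence on the free energy of a bound interface.

Section II defines the model and states the results. Section III collects correlation inequalities, and Sec. IV applies them to the plus phase. Section V proves the main estimate. The order of the transition is derived in Sec. VI and the distribution of the transition point in Sec. VII. Section VIII is a discussion.

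## II. THE MODEL

The lattice has layers $n=1,\dots,N$, each a $(d-1)$-dimensional torus of side $M$. Two more layers, $n=0$ and $n=N+1$, are walls with fixed spins. At inverse temperature $\beta=1/T$ the energy is given by

$$-\beta E=K\sum_{n=1}^N\sum_{\langle xy\rangle}\sigma_{n,x}\sigma_{n,y}+\sum_{n=0}^N J_n\sum_x\sigma_{n,x}\sigma_{n+1,x}. \tag{1}$$

Here $K=\beta$, $J_n=\beta a_n$ for $n\ge1$, and $J_0=h=\beta H$, where $H\ge0$ is the surface field. The $a_n$ are independent, identically distributed, bounded and not constant. The lowest point of their support is $a_->0$, and we write $a=\beta a_-$.

The *weak lattice* is the uniform model with couplings $K$ and $a$. Its critical temperature is $T_*$.

The left wall is always $+$. Unprimed quantities refer to a $+$ right wall and primed quantities to a $-$ right wall. The reduced interfacial free energy is

$$\tau_{M,N}=M^{1-d}\ln\frac{Z}{Z'},\qquad \tau_N=\lim_{M\to\infty}\tau_{M,N},\qquad \tau=\lim_{N\to\infty}\tau_N. \tag{2}$$

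As recalled in Sec. III, $\tau_{M,N}$ increases with every coupling, decreases with $N$, is concave in $h$, and lies in $[0,2h]$. Let $\tau_*$ be the value of $\tau$ when $J_n=a$ for all $n\ge0$. This is the surface tension of the weak lattice.

Almost every sample contains arbitrarily long stretches with $a_n$ arbitrarily close to $a_-$. Sending the couplings outside such a stretch to infinity shows that $\tau\le\tau_*$ for all $h$. Also $\tau\ge\tau_*$ at $h=a$. The *wetting field* is therefore well defined:

$$h_w=\beta H_w(T)=\min\{h:\tau(h)\ge\tau_*\}\in[\tau_*/2,\,a]. \tag{3}$$

The difference $G=\tau_*-\tau\ge0$ is the *binding free energy*. Above $T_*$ one has $\tau_*=0$ [9], so there is no wetting transition. Below $T_*$ one has $\tau_*>0$ (Lemma 6).

Up to a global spin flip, Ref. [5] treats $d=2$ with $a_n\in\{0.9,1\}$, $H=0.4$, open ends and $M=N^2$. Finite length and open ends change $\tau_N$ by $O(N/M)$. The right-wall field used there gives a value between $\tau_N$ and $\tau_{N-1}$. So that geometry has the same limit $\tau$.

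Let $m_n$ and $m_n'$ be the magnetizations of layer $n$. Put $u_n=m_n+m'_n$ and $v_n=m_n-m'_n$. Thus $u_n$ is the excess magnetization over the minus phase, and $v_n$ is the deficit from the plus phase.

**Theorem 1.** *Let $d\ge2$. For almost every sample, (i) and (ii) hold at all temperatures $0<T<T_*$.*

*(i) The transition is first order. We have $G=0$ for $h\ge h_w$, and*

$$G\ge c\,(h_w-h)\qquad\text{for }0\le h\le h_w .$$

*The constant $c>0$ depends on the sample and is locally uniform in $T$.*

*(ii) The film jumps from finite to infinite thickness. There are $\alpha>0$ and a sample-dependent $C$ such that, for all $n$ and all $h\in[h_w/2,h_w)$,*

$$\limsup_{N\to\infty}\limsup_{M\to\infty}u_n\le Ce^{-n^\alpha}.$$

*For $h>h_w$, $v_n$ tends to zero in the same limit, for every $n$.*

*(iii) At each $T<T_*$, the distribution of $H_w(T)$ has no atoms, and $H_w(T)<a_-$ almost surely.*

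For a fixed field $0<H<a_-$, define the temperature at which the wall first becomes wet on heating:

$$T_w(H)=\inf\{T<T_*:H\ge H_w(T)\}.$$

We set $T_w=T_*$ if there is no such temperature.

**Theorem 2.** *Let $d\ge2$.*

*(i) For every $H\in(0,a_-)$ and every $T\in[0,T_*)$, the probability that $T_w(H)=T$ is zero. The probability that $T_w(H)<T_*$ tends to one as $H\uparrow a_-$. For $d=2$ it equals one for every $H$.*

*(ii) For almost every sample, and Lebesgue-almost every $H$ with $T_w(H)<T_*$, there is a latent heat. That is, $G$ vanishes at $T_w$, and $G\ge c\,(T_w-T)$ with $c>0$ for $T$ slightly below $T_w$.*

## III. CORRELATION INEQUALITIES

We use the Griffiths, GHS and FKG inequalities freely [10]. Consider any finite ferromagnet with two wall vertices $g$ and $g'$. The wall spins are $(+,+)$ in $\langle\cdot\rangle$ and $(+,-)$ in $\langle\cdot\rangle'$. A field is a coupling to one of the walls. To *freeze* a set to a wall means to send such couplings to infinity. Put

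$$\Phi=\ln(Z/Z'),\qquad D(x,y)=\langle\sigma_x\sigma_y\rangle-\langle\sigma_x\sigma_y\rangle' .$$

Then $\partial\Phi/\partial J_{xy}=D(x,y)$. With $m_x=\langle\sigma_x\rangle$ and $m'_x=\langle\sigma_x\rangle'$, we write $v_x=D(x,g)=m_x-m_x'$ and $u_x=D(x,g')=m_x+m_x'$.

For two independent systems whose couplings and fields satisfy $|J'|\le J$, the mean of $(\sigma_A\pm\sigma'_A)(\sigma_B\pm\sigma'_B)$ is nonnegative for all choices of signs [11,12]. This gives Lebowitz's inequality

$$\langle\sigma_A\sigma_B\rangle-\langle\sigma_A\sigma_B\rangle'\ \ge\ \bigl|\langle\sigma_A\rangle\langle\sigma_B\rangle'-\langle\sigma_A\rangle'\langle\sigma_B\rangle\bigr|. \tag{4}$$

The sets may contain wall vertices, since this only changes signs. In particular $D\ge0$, so $\Phi$ increases with every coupling. Freezing layer $N$ to the right wall then gives $\tau_{M,N}\le\tau_{M,N-1}$.

The first lemma is a form of the argument of Lebowitz and Pfister [13].

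**Lemma 1.** *Suppose $m_z\ge m_{\min}>0$ for all $z$. For any vertices $x,y$, walls included, and any path from $x$ to $y$,*

$$D(x,y)\le m_{\min}^{-4}\sum_{e\in\text{path}}D(e). \tag{5}$$

*Proof.* Let $\rho_z=\langle\sigma_x\sigma_z\rangle'/\langle\sigma_x\sigma_z\rangle$, so that $\rho_x=1$. Since $\langle\sigma_x\sigma_z\rangle\ge m_{\min}^2$, Eq. (4) gives $D(z,w)\ge m_{\min}^4|\rho_z-\rho_w|$. Sum along the path and use $D(x,y)\le1-\rho_y$. ∎

Now take independent configurations $\sigma,\sigma'$ of the two systems, and use the duplicate variables $s=(\sigma+\sigma')/2$ and $t=(\sigma-\sigma')/2$ [7,14]. A bond has weight $\exp[2J_{xy}(s_xs_y+t_xt_y)]$, and

$$D(x,y)=2\,\mathbb E[s_xt_y+t_xs_y],\qquad u_x=2\,\mathbb E s_x,\qquad v_x=2\,\mathbb Et_x.$$

Given the set $S=\{s\ne0\}$, the variables $s$ and $t$ are independent ferromagnets on $S$ and on its complement. By Griffiths' inequality, the law of $S$ satisfies the FKG lattice condition, $\mathbb E[s_x|S]$ increases with $S$, and $\mathbb E[t_y|S]$ decreases. Hence $\mathbb E[s_xt_y]\le\mathbb Es_x\,\mathbb Et_y$, that is,

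$$\langle\sigma_x;\sigma_y\rangle'-\langle\sigma_x;\sigma_y\rangle=\tfrac12(u_xv_y+v_xu_y)-D(x,y)\ \ge\ 0, \tag{6}$$

where the semicolon denotes covariance.

Let $\Phi_+(\mu)$ be the value of $\Phi$ after adding a coupling $\mu$ between $g$ and each site of a set $A$. Define $\Phi_-(\mu)$ in the same way with $g'$. Reversing all spins of the primed system exchanges the two cases, and exchanges $u$ with $v$.

**Lemma 2.** *The functions $\Phi_\pm$ are concave on $[0,\infty)$. For $0<\mu\le1$,*

$$\Phi_\pm(\infty)-\Phi\ \le\ C_0\,\frac{\Phi_\pm(\mu)-\Phi}{\mu}\ \le\ C_0\,\partial_\mu\Phi_\pm(0). \tag{7}$$

*The constant $C_0$ depends only on the largest total coupling at a site of $A$.*

*Proof.* We have $\partial_\mu\Phi_+=\sum_{x\in A}v_x$, and $-\partial_\mu^2\Phi_+$ is the sum of (6) over $x,y\in A$. This proves concavity.

Let $W-1$ be the largest total coupling. For $\mu\ge W$, both $m_x$ and $m_x'$ are at least $\tanh1$, so $u_x\ge1$ on $A$. The terms $x=y$ then give $\partial^2_\mu\Phi_+\le-\partial_\mu\Phi_+$. Therefore $\Phi_+(\infty)-\Phi_+(W)\le\partial_\mu\Phi_+(W)$. Concavity now gives (7) with $C_0=W+1$. ∎

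In the model (1), let $e_n$ be the value of $D$ on a bond between layers $n$ and $n+1$. Let $f_n$ be its value on a bond inside layer $n$. Thus $e_n=\partial\tau_{M,N}/\partial J_n$. The next lemma is proved by a local modification of the kind used by Aizenman and Grimmett [15].

**Lemma 3.** *Let $K$ and all $J_n$ lie in a compact subset of $(0,\infty)$. One layer may carry an extra coupling of at most $1$ to either wall. There is $\Lambda\ge1$, independent of $M$, $N$ and $n$, such that*

$$e_{n\pm1}\le\Lambda e_n,\qquad f_n\le\Lambda e_n. \tag{8}$$

*Proof.* Call $(s_x,t_x)$ the colour of $x$. Open each bond between equal colours independently with probability $1-e^{-4J_{xy}}$. A cluster that contains no wall can have its sign reversed without change of weight. So $D(x,y)$ is twice the probability of the event $\mathcal A_{xy}$ that one of $x,y$ is connected to $g$ and the other to $g'$.

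Let $e,e'$ be bonds of a cycle $Q$ that is either a plaquette or a triangle containing one wall vertex. On $\mathcal A_{e'}$ there are disjoint open paths from the ends of $e'$ to $g$ and to $g'$. Let $q\neq q'$ be their last vertices in $Q$, and retain the parts of the paths from $q$ and $q'$ onward. One of the two arcs of $Q$ from $q$ to $q'$ contains $e$.

Close all bonds touching a non-wall vertex of $Q$, except the retained ones. Give the colour of $g$ to the part of the arc on the side of $q$, and the colour of $g'$ to the other part. Open all bonds of the arc except $e$. The new configuration lies in $\mathcal A_e$.

This map is bounded-to-one and changes the weight by a bounded factor. Hence $D(e')\le CD(e)$. So $e_{n-1}$, $f_n$ and $e_n$ are comparable. ∎

## IV. RESPONSE OF THE PLUS PHASE

Fix a compact interval of temperatures in $(0,T_*)$. Countably many such intervals cover $(0,T_*)$, so it suffices to prove the theorems on each.

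Choose $K_{\min}$ and $J_{\min}$ strictly below all values of $K$ and $a$ on this interval, but still in the ordered phase. Choose $0<h_{\min}\le J_{\min}$ and a large $B$. We call the couplings *admissible* if

$$K\in[K_{\min},B],\qquad J_n\in[J_{\min},B]\ \ (n\ge1),\qquad h\in[h_{\min},B].$$

Choose $0<\eta\le h_{\min}/2$ such that the uniform lattice with couplings $K_{\min}-\eta$ and $J_{\min}-\eta$ has spontaneous magnetization $m_*>0$. Constants $c,C$ depend only on these choices, on $d$ and on the bond distribution, unless stated otherwise. The symbol $o(1)$ refers to $M\to\infty$ at fixed $N$.

**Lemma 4.** *With $+$ walls, admissible couplings and nonnegative fields on the layers, the infinite slab has a unique Gibbs state. There is $m_{\min}>0$ such that $m_x\ge m_{\min}$ for all $x$ once $M\ge M_0(N)$. The same bound holds in finite boxes of the slab with $+$ boundary conditions, even if each coupling is lowered by up to $\eta$.*

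*Proof.* In a $+$ box, Griffiths' inequality gives $m_x\ge m_*$ when the wall coupling is at least $J_{\min}-\eta$. By GHS, $m_x$ is concave in the wall coupling. Hence $m_x\ge m_*(h_{\min}-\eta)/(J_{\min}-\eta)$, and we call this number $2m_{\min}$.

On the torus the magnetization of the first layer is bounded and concave in $h$. So the free energy of the slab is differentiable at $h>0$, and its maximal and minimal states have equal magnetization in layer $1$. Now $m_x$ is the mean of the hyperbolic tangent of the local field at $x$. In a monotone coupling of the two states, equality at $x$ therefore forces equality at all its neighbours. This proves uniqueness.

The torus states thus converge to the $+$ state. Apply this to the smallest admissible couplings and use Griffiths' inequality. ∎

For the uniform model, the magnetization is known to be continuous below the critical temperature [16,17], and truncated correlations decay exponentially [18]. We need a bound for inhomogeneous couplings, and prove it directly.

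**Lemma 5.** *Start from admissible couplings and $+$ walls. Raise the couplings by at most $\varepsilon\le1$, and possibly add a field of at most $\varepsilon$ to a layer. In the limit $M\to\infty$, each $m_x$ and each $\langle\sigma_x\sigma_y\rangle$ increases by at most $C\varepsilon^\kappa$. The constants $C$ and $\kappa\in(0,1]$ do not depend on $N$.*

*Proof.* By Lemma 4 we may work in a finite box $V$ with $+$ boundary conditions. Apply Sec. III with $g=x$, and with all spins outside $V$ identified to $g'$. Then $\Phi=2\,\mathrm{artanh}\,m_x\le C$, and Lemma 1 applies.

Use the maximum norm, and let $S_j=\{y\in V:|y-x|=2^j\}$ for $j\ge1$. Let $\Phi_j$ be the value of $\Phi$ with $S_j$ frozen to $g'$. Then $\Phi\le\Phi_{j+1}\le\Phi_j$. Moreover $\Phi_j$ depends only on bonds with an end at distance less than $2^j$ from $x$.

For $y\in S_j$, choose a uniform point in the unit cube centred at $y$, and follow the ray from that point directly away from $x$. The cubes it visits form a lattice path from $y$, which we stop when it leaves $V$. Let $w_j(e)$ be the expected number of these paths that use the bond $e$.

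The function $w_j$ vanishes on bonds with an end at distance less than $2^j$. For a bond at distance $R\ge2^j$, the rays that meet it fill a solid angle $O(R^{1-d})$, so $w_j(e)\le C(2^j/R)^{d-1}$. Hence $\sum_jw_j(e)\le C_d$ for every bond. By Lemma 1,

$$\sum_{y\in S_j}u_y\le m_{\min}^{-4}\sum_ew_j(e)D(e). \tag{9}$$

For $0\le\lambda\le1$ consider the lowered couplings

$$J^{j,\lambda}=J-\frac{\eta}{C_d}\Bigl[(1-\lambda)w_j+\sum_{i>j}w_i\Bigr],$$

and put $\varphi_j=\Phi(J^{j,0})\le\Phi(J)$. Then $\Phi(J^{j,1})=\varphi_{j+1}$, and $\Phi_j$ is the same for $J^{j,\lambda}$ as for $J$. By (9) and (7),

$$\frac{d}{d\lambda}\Phi(J^{j,\lambda})\ \ge\ c\sum_{y\in S_j}u_y\ \ge\ c'\,(\Phi_j-\varphi_{j+1}).$$

Integrating gives $\Phi_j-\varphi_j\ge(1+c')(\Phi_{j+1}-\varphi_{j+1})$. Therefore $\Phi_j-\Phi(J)\le C(1+c')^{-j}$.

The perturbation raises $\Phi_j$ by at most $C\varepsilon2^{jd}$. So it raises $\Phi$ by at most $C(1+c')^{-j}+C\varepsilon2^{jd}$. Choosing $2^j$ of order $\varepsilon^{-1/(d+1)}$ proves the claim for $m_x$.

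Finally, apply (4) to the perturbed and unperturbed systems with $A=\{x,y\}$ and $B=\{y\}$. It bounds the increase of $\langle\sigma_x\sigma_y\rangle$ by $1/m_{\min}$ times the sum of the increases of $m_x$ and $m_y$. ∎

Both $\ln Z$ and $\ln Z'$ are convex in the couplings. Suppose we lower $J_n$ by $\varepsilon$ for $n$ in a set $I$, keeping the couplings admissible. Convexity and Lemma 5 give

$$\tau_{M,N}(J)-\tau_{M,N}(J-\varepsilon1_I)\ \ge\ \varepsilon\sum_{n\in I}\bigl(e_n-C\varepsilon^\kappa\bigr)-o(1). \tag{10}$$

Also, since $D(g,g')=2$, Lemma 1 gives

$$\sum_{n=0}^Ne_n\ge2m_{\min}^4,\qquad u_n\le m_{\min}^{-4}\sum_{j\ge n}e_j,\qquad v_n\le m_{\min}^{-4}\sum_{j<n}e_j. \tag{11}$$

**Lemma 6.** *The surface tension $\tau_*$ is positive and continuous on $(0,T_*)$.*

*Proof.* Take $h_{\min}=J_{\min}$, and raise all $J_n$ together from $J_{\min}$ to $a$. The first inequality in (11) gives $\tau_*\ge2m_{\min}^4(a-J_{\min})$.

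For continuity, take the weak lattice with $N=3n$ and $n$ large. Use (10) with $I=\{n+1,\dots,2n\}$ and $\varepsilon=n^{-1/2}$. Its left side is at most $2a$. With (8), for large $M$ there is thus a layer $p\in I$ with $f_p\le Cn^{-\kappa/2}$.

Take $M$ divisible by $\ell$, and divide layer $p$ into parallel segments of $\ell$ sites. Let $X$ be the total spin of a segment. Lemma 1 gives $\langle X^2\rangle'\ge\ell^2(m_p^2-C\ell f_p)$. Since $y\mapsto\cosh\sqrt y$ is convex, one of the two signs satisfies

$$\langle e^{\pm\mu X}\rangle'\ge\tfrac12\exp[\mu\ell(m_p-C\ell f_p)].$$

Couple layer $p$ with strength $\mu\le1$ to the wall of that sign. By FKG, $\ln Z'$ grows by at least $\mu(m_p-C\ell f_p)-(\ln2)/\ell$ per site of the layer. By Lemma 5, $\ln Z$ grows by at most $\mu(m_p+C\mu^\kappa)+o(1)$ per site.

Freezing layer $p$ to either wall leaves a slab with fewer than $2n$ layers. So (7) gives

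$$\tau_{2n}-\tau_{3n}\le C\bigl[\mu^\kappa+\ell n^{-\kappa/2}+(\mu\ell)^{-1}\bigr].$$

For $\ell=\lceil n^{\kappa/4}\rceil$ and $\mu=\ell^{-1/2}$, the right side is at most $Cn^{-\kappa^2/8}$. Summing over geometrically growing $n$ shows that $\tau_N\to\tau_*$ uniformly on the temperature interval. Each $\tau_N$ is continuous in $T$, so $\tau_*$ is too. ∎

From now on we fix $h_{\min}\le\tau_*/4$ on the whole temperature interval.

## V. COMPETITION BETWEEN THE WALL AND THE DISTANT LAYERS

Freezing a layer $p$ to one of the walls forces the interface to one side of that layer. The smaller of the two resulting free energies is

$$\tau_{\rm cut}=\min\bigl\{\tau_{M,p-1}(J_0,\dots,J_{p-1}),\ \tau_{M,N-p}(J_p,\dots,J_N)\bigr\}.$$

We show that a fraction of the gap $\tau_{\rm cut}-\tau_{M,N}$ is recovered by slightly strengthening some bonds near $p$. This plays the role of the IMS localization formula for Schrödinger operators [19]. The proof uses a differential inequality in an auxiliary field, in the spirit of Ref. [20].

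A *window* is an interval of bond indices $\{p,\dots,p+kr-1\}\subset\{1,\dots,N\}$, divided into $k$ blocks of length $r$. Select one index $n_i$ in each block. Let $\tau(\lambda)$ be the value of $\tau_{M,N}$ after adding $\lambda$ to all the $J_{n_i}$. Set $L=2kr\Lambda^r$.

**Proposition 7.** *Fix $\delta>0$. There are $c,C,\gamma,k_0>0$ with the following property. Suppose the couplings are admissible for $0\le\lambda\le\delta$, that $k\ge k_0$, and that $M$ is large enough in terms of $N$. Then*

$$\tau(\delta)-\tau(0)\ \ge\ \frac cL\bigl[\tau_{\rm cut}-\tau(0)-Ce^{-\gamma k}\bigr], \tag{12}$$

*where $\tau_{\rm cut}$ is evaluated at $\lambda=0$.*

*Proof.* Let $F_+(\lambda,\mu)$ and $F_-(\lambda,\mu)$ be the values of $\tau_{M,N}$ when layer $p$ is also coupled with strength $\mu$ to $g$ and to $g'$, respectively. Put $\bar\mu=1/L$. Let $\mu_0\in(0,\bar\mu]$ be a cutoff, to be chosen later.

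*Step 1: a differential inequality.* Fix $\lambda$. At $\mu=0$ we have $u_p+v_p\ge2m_{\min}$. Suppose first that $u_p\ge m_{\min}$, and consider $F=F_+$. By FKG, $u_p$ increases with $\mu$, so this bound persists. Write

$$v=v_p=\partial_\mu F,\qquad \mathcal E=\partial_\lambda F=\sum_ie_{n_i}.$$

Let $x,y$ be sites of layer $p$ at distance $j$ along an axis. Join them by going to the layer $n_i$ with the smallest $e_{n_i}$, running along that layer, and returning. By (8), the sum of $e_n$ over the window is at most $r\Lambda^r\mathcal E$. The chosen layer has $f_{n_i}\le\Lambda\mathcal E/k$. So Lemma 1 gives

$$D(x,y)\le C(L+j)\,\mathcal E/k .$$

By (6) and translation invariance, $-\partial_\mu v=\sum_y[u_pv-D(x,y)]$. The sum runs over layer $p$, and all its terms are nonnegative. Keeping $\ell\le M$ consecutive sites on the axis, we obtain

$$m_{\min}v\ \le\ -\frac1\ell\,\partial_\mu v+C(L+\ell)\frac{\mathcal E}k .$$

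For $\mu\le\bar\mu$, choose $\ell=\lceil2/(m_{\min}(\mu+\mu_0))\rceil$. Then $L+\ell\le C/(\mu+\mu_0)$, and

$$v\ \le\ -\frac{\mu+\mu_0}2\,\partial_\mu v+\frac{C}{k}\,\frac{\mathcal E}{\mu+\mu_0}.$$

Integrate over $[0,\mu']$, with an integration by parts in the first term on the right. Since $0\le v\le2$, for every $\mu'\le\bar\mu$ we get

$$F(\lambda,\mu')-\tau(\lambda)\ \le\ 2\mu_0+\frac{C_1}k\int_0^{\mu'}\frac{\partial_\lambda F(\lambda,\mu)}{\mu+\mu_0}\,d\mu . \tag{13}$$

If instead $v_p\ge m_{\min}$ at $\mu=0$, the same argument proves (13) for $F=F_-$.

*Step 2: integration over the couplings.* Let

$$z=\min\{F_+(0,\bar\mu),F_-(0,\bar\mu)\}\ge\tau(0).$$

If $\tau(\lambda)<z$, apply (13) with the sign for which it holds, at the first $\mu'$ where $F(\lambda,\mu')=z$. Such a $\mu'\le\bar\mu$ exists because $F$ increases with $\lambda$. Thus, for every $\lambda$,

$$z-\tau(\lambda)\ \le\ 2\mu_0+\frac{C_1}k\sum_\pm\int_0^{\bar\mu}\mathbf 1_{\{F_\pm<z\}}\,\frac{\partial_\lambda F_\pm}{\mu+\mu_0}\,d\mu .$$

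For fixed $\mu$, the integral of $\mathbf 1_{\{F_\pm<z\}}\partial_\lambda F_\pm$ over $\lambda\in[0,\delta]$ is an increment of $\min\{F_\pm,z\}$. It is therefore at most $z-\tau(0)$. Averaging over $\lambda$ gives

$$z-\tau(\delta)\ \le\ 2\mu_0+\frac{2C_1}{\delta k}\ln\Bigl(1+\frac{\bar\mu}{\mu_0}\Bigr)\,[z-\tau(0)].$$

Set $\gamma=\delta/(4C_1)$ and $\mu_0=\bar\mu/(e^{\gamma k}-1)$. For $k\ge(\ln2)/\gamma$ we have $\mu_0\le2\bar\mu e^{-\gamma k}\le\bar\mu$. The coefficient of $z-\tau(0)$ now equals $1/2$, so

$$\tau(\delta)-\tau(0)\ \ge\ \tfrac12[z-\tau(0)]-4\bar\mu e^{-\gamma k}.$$

By (7), $z-\tau(0)\ge\bar\mu\,[\tau_{\rm cut}-\tau(0)]/C_0$. This proves (12). ∎

We now use the randomness. Choose $\delta_0>0$ such that $q=\mathbb P(a_n<a_-+\delta_0)$ lies in $(0,1)$. Call $n$ *strong* if $a_n\ge a_-+\delta_0$. There is $\delta>0$ such that strong indices have $J_n\ge a+\delta$ on the whole temperature interval.

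Let $J^{(n)}$ be obtained from $J$ by replacing $J_n,\dots,J_N$ with $a$.

**Proposition 8.** *There is $\alpha_0>0$ such that almost every sample has an $n_0$ with the following property. For all $N\ge n\ge n_0$, all temperatures in the interval and all $h\in[h_{\min},B]$,*

$$\min\{\tau_N(J),\tau_*\}-\tau_N(J^{(n)})\le e^{-n^{\alpha_0}}. \tag{14}$$

*Proof.* Put $r=\lfloor\epsilon\ln n\rfloor$ and $k=\lfloor q^{-r}/2\rfloor$, with $\epsilon>0$ small. Then $k$ is of order $n^{\epsilon|\ln q|}$.

Divide $\{1,\dots,n-1\}$ into consecutive windows, discarding the remainder. Call a window *good* if each of its blocks contains a strong index. Windows are good independently, each with probability at least $1-kq^r\ge1/2$. By Hoeffding's inequality and the Borel-Cantelli lemma, almost surely there are $w\ge n/(4kr)$ good windows for all large $n$. For small enough $\epsilon$,

$$w/L\ \ge\ n/(8k^2r^2\Lambda^r)\ \ge\ n^{1/2}$$

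when $n$ is large.

Let $p_1<\dots<p_w$ be the first indices of the good windows, and put $p_{w+1}=n$. Define

$$y_j=\tau_{M,N}(J^{(p_j)}),\qquad\theta=\min\{\tau_{M,N}(J),\ \tau_{M,N}(a,\dots,a)\}.$$

Apply Proposition 7 to the couplings $J^{(p_j)}$ and the $j$th good window, selecting a strong index in each block. Then $\tau(0)=y_j$ and $\tau(\delta)\le y_{j+1}$.

Moreover $\tau_{\rm cut}\ge\theta$. Indeed, the left slab is obtained from $J$ by freezing a layer, and the right slab is obtained from the weak lattice in the same way. With $\theta'=\theta-Ce^{-\gamma k}$, Eq. (12) therefore gives

$$\theta'-y_{j+1}\le(1-c/L)\,(\theta'-y_j).$$

Iterating, we find $\theta-y_{w+1}\le Ce^{-\gamma k}+2Be^{-cw/L}$. Let $M\to\infty$ and use $\tau_N(a,\dots,a)\ge\tau_*$. Any $\alpha_0<\min\{1/2,\epsilon|\ln q|\}$ then works. ∎

## VI. THE TRANSITION IS FIRST ORDER

*Proof of Theorem 1 (i) and (ii).* Fix $h_{\min}\le h'<h_w$, and take $N$ so large that $\tau_N(h')<\tau_*$. For $h\in[h_{\min},h']$, the minimum in (14) is then $\tau_N(J)$. Write $\bar e_n=\limsup_Me_n$.

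Let $n\le N$ be a large strong index, and put $\varepsilon=e^{-n^{\alpha_0}/2}\le\delta$. After $J_n$ is lowered by $\varepsilon$, the couplings still dominate $J^{(n)}$. So (10) and (14) give

$$\bar e_n\ \le\ \varepsilon^{-1}e^{-n^{\alpha_0}}+C\varepsilon^\kappa\ \le\ C'e^{-\kappa n^{\alpha_0}/2}.$$

By the Borel-Cantelli lemma, almost surely every large $n$ has a strong index in $[n-C\ln n,n]$. By (8), passing from that index to $n$ costs only a power of $n$. Hence

$$\bar e_n\le e^{-n^{\alpha_0/2}}\qquad\text{for all }n_1\le n\le N. \tag{15}$$

The number $n_1$ depends on the sample. It does not depend on $h$, $h'$, $N$ or the temperature in the interval.

Enlarge $n_1$ so that the sum of the right side of (15) over $n\ge n_1$ is at most $m_{\min}^4$. By (11), the first $n_1$ terms satisfy $\liminf_M\sum_{n<n_1}e_n\ge m_{\min}^4$. By (8),

$$\liminf_{M\to\infty}\frac{\partial\tau_{M,N}}{\partial h}=\liminf_{M\to\infty}e_0\ \ge\ c:=\frac{m_{\min}^4}{n_1\Lambda^{n_1}} .$$

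Integrating gives $\tau_N(h')-\tau_N(h)\ge c(h'-h)$. Let $N\to\infty$ and then $h'\uparrow h_w$. This proves (i) for $h\ge h_{\min}$, and concavity extends it to smaller $h$.

The bound on $u_n$ follows from (11) and (15), with $\alpha=\alpha_0/4$, because $h_w/2\ge h_{\min}$.

Finally let $h>h_w$, enlarging $B$ if necessary. Concavity gives

$$e_0\le\frac{\tau_{M,N}(h)-\tau_{M,N}(h_w)}{h-h_w}.$$

The right side tends to zero as $M\to\infty$ and then $N\to\infty$. By (8) and (11), so does every $v_n$. ∎

## VII. DISTRIBUTION OF THE WETTING FIELD AND TEMPERATURE

*Proof of Theorem 1 (iii).* Equation (3) defines $h_w$ for every bounded sequence with $J_n\ge a$. Start at $h=h_w$, and raise $J_n$ at unit speed while lowering $h$ at speed $\Lambda^{-n}$. By (8), the free energy does not decrease as long as $h\ge h_{\min}$. Since $\tau_*\le\tau\le2h$ along this path, $h$ never falls below $\tau_*/2$. Thus

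$$h_w(J+\lambda1_n)\le h_w(J)-\Lambda^{-n}\lambda. \tag{16}$$

So $h_w$ is strictly decreasing in every $J_n$. In particular $h_w<a$ almost surely.

To exclude atoms we use Sperner's theorem, as in Ref. [21]. Generate each of $a_1,\dots,a_j$ by a fair choice between two independent copies. Condition on the copies and on all later couplings. If the two copies differ at $\nu$ indices, then by (16) each level set of $h_w$ is an antichain in $\{0,1\}^\nu$. Its conditional probability is at most $2^{-\nu}\binom{\nu}{\lfloor\nu/2\rfloor}$. Since $\nu\to\infty$ in probability as $j\to\infty$, every level set has probability zero. ∎

*Proof of Theorem 2.* At fixed $H$, both $\tau$ and $\tau_*$ decrease with $T$. Removing the bonds in $d-2$ of the layer directions gives $\tau_*\ge2a+\ln\tanh K$, by Onsager's formula [22]. This exceeds $2\beta H\ge\tau$ at low temperature, so $T_w>0$.

Suppose $T_w<T_*$. We claim that

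$$H=H_w(T_w). \tag{17}$$

There are temperatures $T_j\ge T_w$, tending to $T_w$, at which the wall is wet. By Lemma 6,

$$\tau(T_w,H)\ge\tau(T_j,H)=\tau_*(T_j)\to\tau_*(T_w).$$

So $H\ge H':=H_w(T_w)$, and $G$ vanishes at $(T_w,H)$.

For $T<T_w$ we have $H_w(T)>H$. Theorem 1 (i) then gives $G(T,H')\ge c\beta(H-H')$, with $c$ uniform near $T_w$. On the other hand,

$$G(T,H')\le\tau_*(T)-\tau(T_w,H')=\tau_*(T)-\tau_*(T_w),$$

which tends to zero as $T\uparrow T_w$. Hence $H=H'$, which proves (17).

By (17), the event $T_w(H)=T$ implies $H_w(T)=H$. This has probability zero by Theorem 1 (iii).

For any fixed $T<T_*$, we have $T_w(H)\le T$ whenever $H\ge H_w(T)$. The probability of this tends to one as $H\uparrow a_-$. For $d=2$, $H_w(T)$ is at most the wetting field of the weak lattice, which tends to zero as $T\uparrow T_*$ [2]. This completes (i).

For (ii), note that $T_w(H)$ is nonincreasing, so it has a finite derivative at almost every $H$. At such an $H$ there is $A>0$ with $T_w(H+\varepsilon)>T_w(H)-A\varepsilon$ for all small $\varepsilon>0$. At $T=T_w(H)-A\varepsilon$ we therefore have $H_w(T)>H+\varepsilon$. Theorem 1 (i) gives

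$$G(T,H)\ \ge\ c\beta\varepsilon=(c\beta/A)\,(T_w-T).$$

Since $G\ge0$ everywhere and $G=0$ at $T_w$, the binding free energy has a corner at $T_w$. ∎

## VIII. DISCUSSION

The two effects have separate origins. Arbitrarily long weak stretches fix the free energy of the unbound interface at the nonrandom value $\tau_*$. Typical stretches form a barrier, which keeps the bound interface near the wall until its free energy reaches $\tau_*$. This makes the transition first order.

The free energy of the bound interface is strictly monotone in the couplings near the wall, and these do not average out. This makes the transition point random. Quantitatively, conditioning on $a_1$ in (16) gives

$$\operatorname{Var}H_w(T)\ge\Lambda^{-2}\operatorname{Var}a_1 .$$

For the model of Ref. [5], Theorem 2 (i) shows that the wetting temperature at $H=0.4$ lies below $T_*$ and has a continuous distribution in the thermodynamic limit. Theorem 1 shows that the transition in the surface field is first order. The same mechanism operates in three and more dimensions, where free-fermion methods are not available.

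Several points remain open. The corner in the surface field is proved at every $T<T_*$, but the latent heat only for almost every $H$. The reason is that we have not excluded a phase boundary $H_w(T)$ with a horizontal tangent. We have also not excluded re-entrance above $T_w$, and we do not expect the stretched exponential in Theorem 1 (ii) to be optimal. Finally, our results concern the infinite system and do not address the finite-size exponents fitted in Ref. [5].

## References

[1] M. Aizenman and J. Wehr, Phys. Rev. Lett. **62**, 2503 (1989).

[2] D. B. Abraham, Phys. Rev. Lett. **44**, 1165 (1980).

[3] G. Forgacs, N. M. Švrakić and V. Privman, Phys. Rev. B **38**, 8996 (1988).

[4] G. Forgacs and Th. M. Nieuwenhuizen, J. Phys. A **21**, 3871 (1988).

[5] X. T. Wu, *Wetting transition in the McCoy-Wu model*, arXiv:1906.02853.

[6] B. M. McCoy and T. T. Wu, Phys. Rev. Lett. **21**, 549 (1968).

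[7] J. Fröhlich and C.-E. Pfister, Commun. Math. Phys. **109**, 493 (1987); **112**, 51 (1987).

[8] A. G. Basuev, Theor. Math. Phys. **153**, 1539 (2007).

[9] J. Bricmont, J. L. Lebowitz and C.-E. Pfister, Ann. N.Y. Acad. Sci. **337**, 214 (1980).

[10] S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge University Press, 2017).

[11] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[12] J. L. Lebowitz, J. Stat. Phys. **16**, 463 (1977).

[13] J. L. Lebowitz and C.-E. Pfister, Phys. Rev. Lett. **46**, 1031 (1981).

[14] J. L. Lebowitz, Commun. Math. Phys. **35**, 87 (1974).

[15] M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).

[16] T. Bodineau, Probab. Theory Relat. Fields **135**, 153 (2006).

[17] A. Raoufi, Ann. Probab. **48**, 760 (2020), arXiv:1710.07608.

[18] H. Duminil-Copin, S. Goswami and A. Raoufi, Commun. Math. Phys. **374**, 891 (2020).

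[19] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Chap. 3.

[20] M. Aizenman, D. J. Barsky and R. Fernández, J. Stat. Phys. **47**, 343 (1987).

[21] M. Aizenman, F. Germinet, A. Klein and S. Warzel, Probab. Theory Relat. Fields **143**, 219 (2009).

[22] L. Onsager, Phys. Rev. **65**, 117 (1944).
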